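\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cN}{{\cal N}}
\newcommand{\LQ}{\Lambda_{\mathbb Q}}
\newcommand{\fE}{{\mathfrak E}}

\begin{document}
\title{The eikonal algebra of a metric graph\\ with arbitrary edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belishev and Wada represented the eikonal algebra $\fE^T_\Sigma$ of a metric graph by finitely many blocks of continuous matrix-functions, and Belishev and Kaplun brought this representation to a canonical form. Both results use a finiteness assertion which can fail for incommensurable edge lengths. We prove a structure theorem that needs no such assertion. Every graph has a critical time $T_*$: the block representation holds for $T<T_*$, whereas for $T>T_*$ the algebra is not of type~I. Either $T_*=\infty$, and for large $T$ the algebra is a single standard block, or $T_*$ does not exceed the total length of the graph. The latter bound is sharp. For a tree controlled from all boundary vertices, $T_*=\infty$ if and only if the edge lengths are commensurable. For rationally independent lengths, $T_*$ is finite except in trivial cases.
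\end{abstract}

\noindent{\bf MSC:} 46L05, 34B45, 35R30, 93B05
\smallskip

\noindent{\bf Key words:} metric graph, reachable sets, eikonal algebra, type I algebras, incommensurable lengths

\setcounter{section}{-1}
\section{Introduction}
\subsubsection*{About the paper}
The eikonal algebra of a metric graph was introduced by Belishev and Wada \cite{BW} with a view to inverse problems. Their main theorem represents it by finitely many blocks of continuous matrix-functions on segments. Belishev and Kaplun \cite{BK2} strengthened this to a canonical direct sum of independent standard algebras; see also \cite{BK1,BK3,Kap}. These theorems are stated for all compact graphs and all times $T$.

The proofs use the finiteness of certain subsets of space-time, the {\it lattices}. This is asserted without proof in \cite[2.4.2]{BW} and \cite[2.4]{BK2}. It is true for commensurable edge lengths. In general, however, a lattice may contain an orbit of an irrational rotation. We show that the conclusions can then fail as well, already for a star with three edges. The purpose of the paper is to describe the eikonals on an arbitrary graph, and to find the range of times in which the block representation is valid.

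\subsubsection*{Content}
Let $\Omega$ be a compact connected metric graph with boundary $\Gamma\ne\emptyset$, distance $\tau$ and total length $|\Omega|$. Let $u^f$ solve
$$u_{tt}-\Delta u=0,\qquad u|_{t=0}=u_t|_{t=0}=0,\qquad u|_\Gamma=f,$$
with the Kirchhoff conditions at the interior vertices. The {\it reachable set} ${\cal U}^s_\gamma\subset{\cal H}=L_2(\Omega)$ consists of the waves $u^f(\cdot,s)$ produced by $L_2$-controls acting at $\gamma\in\Gamma$. Let $P^s_\gamma$ project onto its closure. The {\it eikonals} $E^T_\gamma=\int_0^Ts\,dP^s_\gamma$, with $\gamma$ in a nonempty set $\Sigma\subseteq\Gamma$, generate the C*-algebra $\fE^T_\Sigma$. They vanish on the orthogonal complement of ${\cal U}^T_\Sigma=\sum_{\gamma\in\Sigma}{\cal U}^T_\gamma$. We use complex scalars, so that the real objects of \cite{BW} are complexified.

\begin{Theorem}\label{T1}
For each $\gamma\in\Gamma$ there are a number $L_\gamma\in(0,|\Omega|]$ and an isometry $V_\gamma:L_2(0,L_\gamma)\to{\cal H}$ such that, for all $s,T>0$,
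$$P^s_\gamma=V_\gamma\,\chi_{(0,s)}\,V_\gamma^*,\qquad E^T_\gamma=V_\gamma\,t\chi_{(0,T)}(t)\,V_\gamma^*.$$
Thus, off its kernel, $E^T_\gamma$ has simple absolutely continuous spectrum filling $[0,\min(T,L_\gamma)]$.
\end{Theorem}

In particular the spectrum has no lacunae, which answers a question of \cite{BK3}.

We say that $\fE^T_\Sigma$ has {\it finite block form} if a unitary map of $\overline{{\cal U}^T_\Sigma}$ onto a finite sum $\bigoplus_jL_2((0,h_j);{\mathbb C}^{M_j})$ turns every $E^T_\gamma$ into multiplication by
\begin{equation}\label{block}
\bigoplus_jB^*_{\gamma,j}D_{\gamma,j}(r)B_{\gamma,j}.
\end{equation}
Here $B_{\gamma,j}$ is a constant matrix with orthonormal rows (possibly none), and $D_{\gamma,j}(r)$ is diagonal with entries ${\rm const}\pm r$. This is the representation of \cite{BW}. Put $L=\max_{\gamma\in\Sigma}L_\gamma\le|\Omega|$. The main result is the following.

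\begin{Theorem}\label{T2}
For every $\Omega$ and $\Sigma$ there is a critical time $T_*\in(0,L]\cup\{\infty\}$ with these properties.
\begin{enumerate}
\item[\rm(a)] If $T<T_*$, then $\fE^T_\Sigma$ has finite block form.
\item[\rm(b)] If $T>T_*$, then $\fE^T_\Sigma$ is not of type {\rm I}. In particular, it does not embed in any finite sum of algebras $C([0,h_j];{\mathbb M}^{M_j})$.
\end{enumerate}
\end{Theorem}

For $T\ge L$ the algebra does not depend on $T$, and more can be said. Let $\fE^T_0\subset\fE^T_\Sigma$ be the strongly dense C*-subalgebra generated by the operators $f(E^T_\gamma)$, where $\gamma\in\Sigma$ and $f\in C_0(0,\min(T,L_\gamma))$.

\begin{Theorem}\label{T3}
Let $T\ge L$.
\begin{enumerate}
\item[\rm(a)] If $T_*=\infty$, there is $h>0$ such that all $L_\gamma$ and $\tau(\gamma,\gamma')$, $\gamma,\gamma'\in\Sigma$, belong to $h\mathbb Z$. The form \eqref{block} holds with a single block, and
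$$\fE^T_\Sigma\cong\{b\in C([0,h];{\mathbb M}^M)\mid b(0)\in{\mathfrak A}_0,\ b(h)\in{\mathfrak A}_1\}$$
for some C*-subalgebras ${\mathfrak A}_0,{\mathfrak A}_1\subseteq{\mathbb M}^M$.
\item[\rm(b)] If $T_*<\infty$, then $\fE^T_0$ has a faithful irreducible representation whose image contains no nonzero compact operator. In particular, $\fE^T_0$ is not a direct sum of two nonzero algebras.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T4}
\begin{enumerate}
\item[\rm(a)] If the edge lengths are commensurable, then $T_*=\infty$. For a tree with $\Sigma=\Gamma$, the converse also holds.
\item[\rm(b)] If the edge lengths are rationally independent, $\Omega$ is not a segment, and $\sharp\Sigma\ge2$, then $T_*\le|\Omega|$.
\item[\rm(c)] The bound in {\rm(b)} cannot be replaced by $\theta|\Omega|$ with a constant $\theta<1$.
\end{enumerate}
\end{Theorem}

In 3.4 we compute $T_*$ for a family of stars. We also disprove there the inequality between the numbers of clusters and of interior vertices suggested in \cite[3.3]{BW}.

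\subsubsection*{Comments}
$\bullet$\ Amplitude vectors and their orthogonalization come from \cite{BW}. Grouping them by non-orthogonality is taken from \cite{BK2}, where the groups are finite. The main new step is Lemma \ref{Ldist}, which controls infinite groups. It rests on local controllability, the basic tool of the boundary control method.
\smallskip

\noindent$\bullet$\ Density theorems for exponentials are standard in control on networks \cite{DZ}. The summation formula in 2.2.1 is of the kind studied by Kurasov and Sarnak \cite{KS}. Triangular factorization for general sampling measures is due to Bessonov \cite{Bes}; we need a more explicit factorization and construct it directly. Cutting a system of interval isometries into families of finite orbits is a standard device \cite{GLP}.
\smallskip

\noindent$\bullet$\ We make no general claim about the single moment $T=T_*$ when $T_*<L$. Nor do we find the isomorphism class of the algebra for $T>T_*$.

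\section{Graph}
\subsection{Basic definitions}
The graph has finitely many edges $e$, of lengths $l_e$. Loops and multiple edges are allowed. Boundary vertices have multiplicity $1$, and interior vertices $v$ have multiplicity $m(v)\ge3$.

Let $\Lambda\cong{\mathbb Z}^\nu$ be the additive group generated by the $l_e$, and let $\LQ$ be its rational span. A real number is {\it generic} if it is not in $\LQ$. The group
$$G=\{t\mapsto\pm t+\lambda\mid\lambda\in\Lambda\}$$
acts freely on the generic numbers. Its balls in a word metric have $O(n^\nu)$ elements and form a F{\o}lner sequence.

Let $Y$ be a finite disjoint union of bounded intervals with ends in $\LQ$, for instance the union of the edges $e\cong(0,l_e)$. We write $Y^\circ$ for the set of its generic points and $\ell^2(Y)$ for $\ell^2(Y^\circ)$. The standard basis vectors are ${\bf 1}_y$. A {\it line} in $Y\times Y$ is a set $y'=gy$, where $g\in G$ and $y,y'$ range over two given intervals of $Y$.

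\subsection{Spaces and operators}
A {\it band kernel} is a function $k(y',y)$ on $Y^\circ\times Y^\circ$ that is supported on finitely many lines and, along each line, is bounded and continuous in $y\in Y^\circ$. Band kernels form a $*$-algebra. The formula $(kf)(y')=\sum_yk(y',y)f(y)$ defines its action both on $L_2(Y)$ and on $\ell^2(Y)$. The next lemma is standard (cf.\ \cite{AL}).

\begin{Lemma}\label{Lband}
The two operator norms of a band kernel coincide. Hence the completion ${\cal A}(Y)$ is a C*-algebra acting faithfully on both spaces. The matrix of any of its elements is supported on lines and is continuous along each line at generic points. Every isometry in ${\cal A}(Y)$ is unitary.
\end{Lemma}

\begin{proof}
In $\ell^2(Y)$ the kernel acts separately on each orbit $Gr$. Given a finitely supported vector $\xi$ on one orbit, put $f(g(r+x))=\xi(gr)$ for $|x|<\eta$, and $f=0$ elsewhere. By continuity, $\|kf\|/\|f\|\to\|k\xi\|/\|\xi\|$ as $\eta\to0$. Thus $\|k\|_{\ell^2}\le\|k\|_{L_2}$.

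Conversely, take $f\in L_2(Y)$ and a ball $F\subset G$. Let $\xi_r$ be the restriction of $f$ to the points with coordinates in $Fr$. Then $k\xi_r=kf$ on $F'r$, where $F'$ is the concentric ball whose radius is smaller by a constant depending on $k$. Integration over $r\in\mathbb R$ gives $\sharp F'\,\|kf\|^2\le\sharp F\,\|k\|^2_{\ell^2}\|f\|^2$, and $\sharp F'/\sharp F\to1$.

Continuity of the entries survives norm limits. The functional ${\rm tr}\,k=\int_Yk(y,y)\,dy$ is a trace, since $G$ preserves Lebesgue measure. It is faithful, since the diagonal of $k^*k$ is continuous. If $k^*k=I$, then ${\rm tr}(I-kk^*)=0$, so $kk^*=I$.
\end{proof}

Operators between two such unions are regarded as corners of the algebra of their disjoint union.

\section{Waves on graph}
In this section $\gamma\in\Gamma$ is fixed and is often omitted from the notation.

\subsection{Fundamental solution}
We recall the rules of \cite[2.2]{BW}. A pulse moves along an edge with unit speed. At an interior vertex $v$ it is transmitted to each of the other $m(v)-1$ directions with the factor $2/m(v)$, and is reflected with the factor $2/m(v)-1$. At a boundary vertex it is reflected with the factor $-1$.

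These factors form a real orthogonal matrix $\mathsf S$ indexed by the directed edges $b$. The motion of pulses is therefore a unitary group $\mathsf U_t$, with real matrix, in the $\ell^2$-space over all points of $\bigsqcup_b[0,l_b)$. Let $\mathsf e$ be the unit pulse leaving $\gamma$.

For generic $t>0$, let $\alpha_t\in\ell^2(\Omega)$ be the finitely supported function giving the amplitudes of the pulses $\mathsf U_t\mathsf e$ at the points of $\Omega$. Put $\alpha_{-t}=-\alpha_t$. By \cite[2.3]{BW},
$${\cal U}^s_\gamma=WL_2(0,s),\qquad (Wg)(x)=\sum_{t>0}\alpha_t(x)g(t).$$
On $(0,s)$ with $s\in\LQ$, the operator $W$ is a band kernel.

Identify a function on $\Omega^\circ$ with the function on directed edges that takes the same value in both directions; this doubles inner products. Reversal of directions conjugates $\mathsf U_t$ to $\mathsf U_{-t}$, and it sends $\mathsf U_t\mathsf e$ to $-\mathsf U_{-t}\mathsf e$ for generic $t$. Hence $\alpha_t=(\mathsf U_t-\mathsf U_{-t})\mathsf e$, and
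\begin{equation}\label{gram}
\langle\alpha_t,\alpha_{t'}\rangle=\kappa(t-t')-\kappa(t+t'),\qquad\kappa(t):=\langle\mathsf U_t\mathsf e,\mathsf e\rangle.
\end{equation}
The function $\kappa$ is even and bounded by $1$. It is supported on the lengths of closed walks and their negatives, a subset of $\Lambda$ of polynomial growth.

For positive $\varepsilon\in\LQ$, the operator $K_\varepsilon=\frac12(\mathsf U_\varepsilon+\mathsf U_{-\varepsilon})$ is a self-adjoint contraction in $\ell^2(\Omega)$, and
\begin{equation}\label{dal}
K_\varepsilon\alpha_t=\tfrac12(\alpha_{t+\varepsilon}+\alpha_{t-\varepsilon}).
\end{equation}

\subsection{Reachable sets}
\subsubsection{The number $L_\gamma$}
Put $A(k)=\mathsf S\,{\rm diag}(e^{ikl_b})$. Summing over walks, for ${\rm Im}\,k>0$ we get
\begin{equation}\label{weyl}
w(k):=\tfrac12+\sum_{t>0}\kappa(t)e^{ikt}=\tfrac12\big[(I+A)(I-A)^{-1}\big]_{b_\gamma b_\gamma},
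\end{equation}
where $b_\gamma$ is the directed edge leaving $\gamma$. The matrix $A(k)$ is unitary for real $k$, and $\|A(k)^{\pm1}\|<1$ for $\pm{\rm Im}\,k>0$. So all zeros of $\det(I-A)$ are real. The function $w$ is meromorphic, has positive real part for ${\rm Im}\,k>0$, is bounded for ${\rm Im}\,k\ge1$, and is imaginary on $\mathbb R$ away from its poles.

By the Herglotz representation, the poles $k_j$ are simple, with residues $i\mu_j$, where $0<\mu_j\le{\rm const}$. Moreover,
\begin{equation}\label{sum}
\sum_t\kappa(t)e^{ikt}=2\pi\sum_j\mu_j\,\delta(k-k_j)
\end{equation}
as tempered distributions. For $g\in C_c^\infty(0,\infty)$, let $\hat g(k)=\int g(t)e^{ikt}dt$ be the transform of its odd extension. Then \eqref{gram} and \eqref{sum} give
\begin{equation}\label{frame}
\|Wg\|^2=\tfrac12\sum_j\mu_j|\hat g(k_j)|^2 .
\end{equation}

Choose a basis $\omega_1,\dots,\omega_\nu$ of $\Lambda$ and put $\zeta(k)=(e^{ik\omega_1},\dots,e^{ik\omega_\nu})$. Write $w=p/q$, where $p$ and $q$ are coprime Laurent polynomials in $\zeta$. As a function of $k$, $q=\sum q_\lambda e^{ik\lambda}$. We {\it define} $2L_\gamma$ as the difference between the largest and the smallest exponent $\lambda$.

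The polynomial $q$ divides $\det(I-A)$, whose exponents lie in $[0,2|\Omega|]$. Hence $L_\gamma\le|\Omega|$, and all zeros of $q(k)$ are real. Also $L_\gamma>0$, since $w$ has poles by \eqref{sum}.

\subsubsection{Saturation and lower bound}
\begin{Lemma}\label{Lsat}
{\rm(a)} For $s>L_\gamma$, the ranges of $W$ on $(0,s)$ and on $(0,L_\gamma)$ coincide, both in $L_2$ and in $\ell^2$.

{\rm(b)} For $s<L_\gamma$, the operator $W$ is bounded below on $L_2(0,s)$.
\end{Lemma}

\begin{proof}
(a) Multiply \eqref{sum} by $q$, which vanishes at every $k_j$. As $\kappa$ is even, we get $\sum q_\lambda\kappa(t\pm\lambda)=0$ for all real $t$. Shift the exponents so that the extreme ones are $\pm L_\gamma$. The vectors $\sum q_\lambda\mathsf U_{\pm(t+\lambda)}\mathsf e$ are orthogonal to all $\mathsf U_{t'}\mathsf e$, so they vanish. Therefore $\sum q_\lambda\alpha_{t+\lambda}=0$.

Let $\sigma$ be the gap between the two largest exponents. For $t>0$ the last relation expresses $\alpha_{L_\gamma+t}$, with constant coefficients, through the $\alpha_{t+\lambda}$ with $-L_\gamma<t+\lambda\le L_\gamma+t-\sigma$. Induction in steps of length $\sigma$ proves (a).

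(b) We use two classical results. By P\'olya's theorem \cite{La}, the number of zeros of $q$ in an interval of length $R$, counted with multiplicity, is $L_\gamma R/\pi+O(1)$, uniformly in its position. By Beurling's theorem \cite{Beu}, a uniformly separated real sequence $(x_j)$ of lower uniform density greater than $s/\pi$ satisfies $\sum|\hat g(x_j)|^2\ge{\rm const}\,\|g\|^2$ on $L_2(-s,s)$, with a positive constant.

Let $N_\eta=\{\zeta\in{\mathbb T}^\nu\mid q=0,\ |p|\le\eta\}$ and $N'_\eta=N_\eta\cdot\zeta([-1,1])$. Since $p$ and $q$ are coprime, their common zeros have complex dimension at most $\nu-2$. So the real algebraic set $N_0$ has dimension at most $\nu-2$; it is empty if $\nu=1$. Hence $N'_0$ has Haar measure zero. The compact sets $N'_\eta$ decrease to $N'_0$, so their measures tend to zero.

Call a zero $k$ of $q$ {\it bad} if $|p(k)|\le\eta$. Then $\zeta$ maps $[k-1,k+1]$ into $N'_\eta$. The flow $\zeta$ is uniquely ergodic, and a unit interval contains boundedly many zeros. Thus the upper uniform density of the bad zeros, with multiplicity, is at most ${\rm const}\cdot{\rm mes}\,N'_\eta$. Fix $\eta$ so small that the remaining zeros have lower uniform density greater than $s/\pi$.

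Each remaining zero is a pole $k_j$ of $w$. So it is a simple zero, and $\mu_j=|p(k_j)/q'(k_j)|$, where the prime is the derivative in $k$. Since $q'$ is bounded on $\mathbb R$, these $\mu_j$ are bounded away from zero. Since $\mu_j\le{\rm const}$, so are the numbers $|q'(k_j)|$. As $q''$ is bounded, these zeros are uniformly separated. Now apply Beurling's theorem to \eqref{frame}.
\end{proof}

\subsection{Amplitude vectors}
\subsubsection{Orthogonalization}
The moments $t$ in an orbit may be dense, so the Schmidt procedure is not available. We replace it as follows.

Fix $s\in\LQ\cap(0,L_\gamma)$ and let $C=W^*W$ on $(0,s)$. By Lemmas \ref{Lband} and \ref{Lsat}, $a\le C\le b$ with $a>0$, both in $L_2$ and in $\ell^2$. For generic $t<s$, let $C_t$ be the compression of $C$ to $\ell^2(0,t]$, and put
$$v_t=C_t^{-1}{\bf 1}_t,\qquad d(t)=v_t(t)^{-1/2}\in[\sqrt a,\sqrt b],\qquad\beta_t=d(t)Wv_t.$$
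These objects do not depend on $s$. The vector $\beta_t$ is a real unit vector orthogonal to all $\alpha_{t'}$ with $0<t'<t$. Also,
\begin{equation}\label{lead}
\langle\alpha_t,\beta_t\rangle=d(t),\qquad\beta_t-\alpha_t/d(t)\in\overline{\rm span}\,\{\alpha_{t'}\mid0<t'<t\}.
\end{equation}
Thus the $\beta_t$ are orthonormal.

Consider the expansion $v_t=b^{-1}\sum_{n\ge0}(I-C_t/b)^n{\bf 1}_t$. As a kernel in $(t',t)$, its $n$-th term is supported on $O(n^\nu)$ lines and is bounded by $b^{-1}(1-a/b)^n$. It is locally constant along lines at generic points, because it depends on $t$ only through finitely many inequalities $0<gt\le t$. So the kernel $\Theta(t',t)=d(t)v_t(t')$ belongs to ${\cal A}(0,s)$.

Orthonormality means that $\Theta^*C\Theta=I$. By Lemma \ref{Lband}, the isometry $C^{1/2}\Theta$ is unitary, so $\Theta$ is invertible. We conclude that, on $(0,s)$, the operator
\begin{equation}\label{V}
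V_\gamma=W\Theta,\qquad(V_\gamma g)(x)=\sum_t\beta_t(x)g(t),
\end{equation}
is an isometry of the class $\cal A$, and has the same range as $W$ both in $L_2$ and in $\ell^2$.

For an interval $J$, let $\cN(J)\subset\ell^2(\Omega)$ be the closed span of the $\beta_t$ with generic $t\in J\cap(0,L_\gamma)$. By the above and Lemma \ref{Lsat}(a), for every $s>0$,
\begin{equation}\label{nest}
\cN(0,s)=\overline{\rm span}\,\{\alpha_t\mid0<t<s\}.
\end{equation}

\subsubsection{Local controllability}
By \eqref{dal} and \eqref{nest}, $K_\varepsilon\cN(0,s)\subset\cN(0,s+\varepsilon)$. Since $K_\varepsilon$ is self-adjoint, this and \eqref{lead} give
\begin{equation}\label{jac}
K_\varepsilon\beta_t\in\cN[t-\varepsilon,t+\varepsilon],\qquad\langle K_\varepsilon\beta_t,\beta_{t+\varepsilon}\rangle=\frac{d(t+\varepsilon)}{2d(t)}>0,
\end{equation}
the second relation holding when $t+\varepsilon<L_\gamma$. Denote by $J^\varepsilon$ the open $\varepsilon$-neighborhood of $J$ in $(0,L_\gamma)$.

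\begin{Lemma}\label{Lloc}
Let $J=(a,b)\subset(0,L_\gamma)$, where $a,b,\varepsilon\in\LQ$ and $0<2\varepsilon<b-a$. Then $\cN(J^\varepsilon)$ is the closure of $\cN(J)+K_\varepsilon\cN(J)$.
\end{Lemma}

\begin{proof}
One inclusion follows from \eqref{jac}. We prove the other.

By \eqref{dal} and \eqref{nest}, $\cN(0,b)+K_\varepsilon\cN(0,b)$ is dense in $\cN(0,b+\varepsilon)$. Also $K_\varepsilon\cN(0,b-\varepsilon)\subset\cN(0,b)$. Hence the projection of $K_\varepsilon\cN(b-\varepsilon,b)$ to $\cN(b,b+\varepsilon)$ is dense. The complementary components lie in $\cN(J)$.

At the left end it likewise suffices to show that the projection of $K_\varepsilon\cN(a,a+\varepsilon)$ to $\cN(a-\varepsilon,a)$ is dense. Let $\xi\in\cN(a-\varepsilon,a)$ be orthogonal to it. Then $K_\varepsilon\xi\in\cN(0,a)=W\ell^2(0,a)$. Write $\xi=Wg$ with $g\in\ell^2(0,a)$, and extend $g$ as an odd function. By \eqref{dal},
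$$K_\varepsilon\xi=W\tilde g,\qquad\tilde g(t)=\tfrac12[g(t-\varepsilon)+g(t+\varepsilon)].$$
Since $a+\varepsilon<L_\gamma$, the operator $W$ is injective on $\ell^2(0,a+\varepsilon)$. So $\tilde g=0$ on $(a,a+\varepsilon)$, that is, $g=0$ on $(a-\varepsilon,a)$. Thus $\xi\in\cN(0,a-\varepsilon)$, and therefore $\xi=0$.
\end{proof}

\section{Eikonal algebra}
\subsection{Single eikonal}
The operators \eqref{V} for different $s$ are consistent, so they extend to an isometry $V_\gamma:L_2(0,L_\gamma)\to\cal H$. We have shown that $P^s_\gamma=V_\gamma\chi_{(0,s)}V_\gamma^*$ for $s\in\LQ\cap(0,L_\gamma)$. Both sides are strongly left continuous in $s$. Both are constant for $s\ge L_\gamma$, by Lemma \ref{Lsat}(a). Hence the equality holds for all $s$, and {\it Theorem \ref{T1} is proved.}

For $f\in C_0(0,\min(T,L_\gamma))$ we get $f(E^T_\gamma)=V_\gamma fV_\gamma^*\in{\cal A}(\Omega)$. So $\fE^T_0$ acts faithfully on $\ell^2(\Omega)$, where
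\begin{equation}\label{atomic}
f(E^T_\gamma)=\sum_tf(t)\,\langle\,\cdot\,,\beta_t\rangle\beta_t .
\end{equation}
This is the general form of the expression $B^*DB$ of \cite{BW}.

\subsection{Classes}
\subsubsection{Definition of the critical time}
Put $X=\bigsqcup_{\gamma\in\Sigma}(0,L_\gamma)$, $\bar X=\bigsqcup_{\gamma\in\Sigma}[0,L_\gamma]$ and $X^T=\{t\in X\mid t<T\}$. From now on a point $t$ carries the label $\gamma$ of its component. Distances are measured within components, and are infinite between different components. For generic $t,t'\in X$ put
$$c(t,t')=\langle\beta_t,\beta_{t'}\rangle .$$
This is the matrix of $V^*V$, where $V:L_2(X)\to\cal H$ acts as $V_\gamma$ on each component. By Lemma \ref{Lband}, $c$ is supported on lines and is continuous along them.

The relation $c(t,t')\ne0$ generates an equivalence on the generic points of $X^T$. We call its classes {\it $T$-classes}. They grow with $T$. We define
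$$T_*=\sup\{T\mid\text{the $T$-classes have bounded cardinality}\}.$$
A set is {\it $T$-invariant} if it is open in $X^\circ$ and is a union of $T$-classes. By the continuity of $c$, the union of all $T$-classes meeting an open interval is $T$-invariant.

\begin{Lemma}\label{Lfront}
Let $\gamma\ne\gamma'$ and $\ell=\tau(\gamma,\gamma')$. Then $\ell\le L_\gamma,L_{\gamma'}$. For generic $t,t'$ in the components $\gamma,\gamma'$ respectively, $c(t,t')=0$ if $t+t'<\ell$, and $c(t,t')>0$ if $t+t'=\ell$.
\end{Lemma}

\begin{proof}
The vector $\alpha_t$ is supported within distance $t$ of $\gamma$. It is positive at the points at distance exactly $t$, because only geodesics contribute there and these involve no reflections. So for $t<\ell$ it is not in the closed span of the earlier vectors, and Lemma \ref{Lsat}(a) gives $\ell\le L_\gamma$. Likewise $\ell\le L_{\gamma'}$.

The same description of supports shows that $\langle\alpha_t,\alpha_{t'}\rangle$ vanishes for $t+t'<\ell$ and is positive for $t+t'=\ell$. It remains to apply \eqref{lead}.
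\end{proof}

In particular $T_*>0$, since the $T$-classes are single points for small $T$.

\subsubsection{Distance functions}
\begin{Lemma}\label{Ldist}
Let $S$ be $(T+\delta)$-invariant, $\delta>0$. Then $\min\{\delta,\dist(\cdot,S)\}$ is constant on every $T$-class.
\end{Lemma}

\begin{proof}
Let $J,J'$ be open intervals in $X$ with ends in $\LQ$, and let $\sigma\in\LQ$ be positive. We claim that
\begin{equation}\label{cont}
\cN(J)\perp\cN((J')^\sigma)\quad\Longrightarrow\quad\cN(J^\sigma)\perp\cN(J').
\end{equation}
Take $\varepsilon=\sigma/n$ with $2\varepsilon<|J|$. The operator $K_\varepsilon$ is self-adjoint and is the same for all $\gamma$. By \eqref{jac}, the hypothesis gives $K_\varepsilon\cN(J)\perp\cN((J')^{\sigma-\varepsilon})$. Lemma \ref{Lloc} then gives $\cN(J^\varepsilon)\perp\cN((J')^{\sigma-\varepsilon})$. Repeating this $n$ times proves \eqref{cont}.

Suppose that the function in the lemma is smaller at $t$ than at $t'$, where $t,t'\in X^T$ are generic. Choose $\sigma\in\LQ$ strictly between the two values. There is an interval $J$ with $J^\circ\subset S$ and $t\in J^\sigma$. There is an interval $J'\ni t'$ such that $(J')^\sigma$ lies in $X^{T+\delta}$ and misses $S$. As $S$ is invariant, $c=0$ on $J\times(J')^\sigma$. By \eqref{cont}, $c(t,t')=0$.
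\end{proof}

Note that $\delta$ does not depend on the length of the chain joining two points of a class.

\begin{Lemma}\label{Lconst}
Let a function $\rho$ be constant on $T$-classes. Let $t(x)$ and $t'(x)=g\,t(x)$, $g\in G$, parametrize two open intervals of $X^T$ with unit speed, and suppose that $\rho(t(x))=\rho(t'(x))=x$. Then $c(x):=c(t(x),t'(x))$ is constant.
\end{Lemma}

\begin{proof}
Let $t(x)$ be generic and $y=x+\varepsilon$, where $\varepsilon\in\LQ$ is positive and small. The smallness required is locally uniform in $x$. By \eqref{jac}, the numbers
$$k=\langle K_\varepsilon\beta_{t(x)},\beta_{t(y)}\rangle,\qquad k'=\langle K_\varepsilon\beta_{t'(x)},\beta_{t'(y)}\rangle$$
are positive. Consider the identity
$$\langle K_\varepsilon\beta_{t(x)},\beta_{t'(y)}\rangle=\langle\beta_{t(x)},K_\varepsilon\beta_{t'(y)}\rangle,$$
and expand both sides by \eqref{jac}. Vectors $\beta$ with different values of $\rho$ are orthogonal, so only one term survives on each side: $k\,c(y)=k'c(x)$. Interchanging $x$ and $y$ gives $k\,c(x)=k'c(y)$. Hence $c(x)=c(y)$. The density of $\LQ$ and the continuity of $c$ finish the proof.
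\end{proof}

\subsection{Algebra $\fE^T_\Sigma$}
\subsubsection{Times below $T_*$}
We prove Theorem \ref{T2}(a). Choose $\delta>0$ such that $T+\delta<T_*$. Let $N$ bound the cardinalities of the $(T+\delta)$-classes.
\smallskip

\noindent{\bf Finite sets.} Every $t_0\in\overline{X^T}$ belongs to a finite set $F\subset\bar X$ for which
$$\rho_F=\min\{\delta,\dist(\cdot,F)\}$$
is constant on $T$-classes.

Indeed, in any open interval of $X^T$ choose a generic $t$ whose $(T+\delta)$-class $y$ has the largest cardinality. For generic $t_1$ close to $t$, the class of $t_1$ contains the points $gt_1$ with $gt\in y$, by continuity. By maximality it contains no others. So the unions of the classes meeting small neighborhoods of $t$ shrink to $y$. By Lemma \ref{Ldist}, $\rho_y$ is constant on $T$-classes. Now let $t\to t_0$. The sets $y$ have at most $N$ points, so a subsequence of them converges to a set $F$ as required.
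\smallskip

\noindent{\bf Segments.} Let $\eta<\delta$ be less than a third of the distance between any two points of $F$. Suppose that $c(t,gt)\ne0$, where $t,gt\in X^T$ and $0<|t-t_0|<\eta$. By continuity, $\rho_F(gt_1)=|t_1-t_0|$ for generic $t_1$ near $t$. Hence $gt_0\in F$.

So, over the $\eta$-neighborhood of $t_0$, the kernel $c|_{X^T\times X^T}$ is supported on finitely many lines. By Lemma \ref{Lconst}, it is constant along each of them on either side of $t_0$. By compactness, apart from finitely many points, the support of $c|_{X^T\times X^T}$ consists of finitely many open segments, and $c$ is a nonzero constant on each. We choose the segments symmetrically with respect to transposition. By Lemma \ref{Lband} and passage to the limit at the right ends, the compression of $V^*V$ to $L_2(X^T)$ acts by this kernel.
\smallskip

\noindent{\bf Families.} Each segment is the graph of an isometry between two open intervals. At most $N$ points can be reached from a given point by chains of these isometries, since the same chains apply to nearby generic points. Take the ends of all these intervals and of the components of $X^T$, together with all points that can be reached from them. This finite set cuts $X^T$ into intervals, which our isometries map onto one another. Bisect these intervals and call the halves {\it cells}. A chain that maps a cell to itself is the identity, because a reflection would interchange two halves.

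The cells therefore fall into finitely many families. The cells of one family can be parametrized as $t_i(r)={\rm const}_i\pm r$, $0<r<h$, consistently with the isometries. The matrix $\mathsf C=\{c(t_i(r),t_{i'}(r))\}$ is constant and nonnegative. For almost all points of the family, all other entries of $c|_{X^T\times X^T}$ vanish. In particular, $V$ maps functions on different families to orthogonal subspaces.

Write $\mathsf C=BB^*$, where $B$ has $M={\rm rank}\,\mathsf C$ columns. For $f$ supported on the family put $\vec f(r)=(f(t_i(r)))_i$. Then $Vf\mapsto B^*\vec f$ is an isometry onto $L_2((0,h);{\mathbb C}^M)$. Let $D(r)$ be the diagonal matrix with entries $t_i(r)$ for the cells in the component $\gamma$, and $0$ for the other cells. By Theorem \ref{T1}, $E^T_\gamma Vf$ is mapped to $B^*D\,\mathsf C\vec f=(B^*DB)B^*\vec f$. The rows of $B$ that belong to $\gamma$ are orthonormal. This is \eqref{block}. \qed

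\subsubsection{Times above $T_*$}
We prove Theorem \ref{T2}(b). Write $T=T_0+3\delta$, where $T_0>T_*$ and $\delta>0$.
\smallskip

\noindent{\bf A locally dense class.} The $T_0$-classes have unbounded cardinality. So there are triples of distinct $T_0$-equivalent points, all three converging to one point $t_*\in\overline{X^{T_0}}$. It follows that
\begin{equation}\label{star}
\dist(t_*,S)\notin(0,\delta)\quad\text{for every $(T_0+\delta)$-invariant set $S$.}
\end{equation}
Indeed, otherwise near $t_*$ the function $\dist(\cdot,S)$ would be less than $\delta$ and would take each value at most twice. This contradicts Lemma \ref{Ldist}.

Let $J$ be the $\delta$-neighborhood of $t_*$ in $X$. Take any open interval $J_1\subset J$, and let $S$ be the union of the $T$-classes that meet it. By Lemma \ref{Ldist}, $\rho=\min\{2\delta,\dist(\cdot,S)\}$ is constant on $(T_0+\delta)$-classes. Applying \eqref{star} to $S\cap X^{T_0+\delta}$ gives $\rho(t_*)=0$.

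Suppose that $\rho>a>0$ at some point of $J$. The generic points of $X^{T_0+\delta}$ at which $\rho>a$ form a $(T_0+\delta)$-invariant set meeting $J$. By \eqref{star}, they accumulate at $t_*$. This contradicts the continuity of $\rho$. So $S$ is dense in $J$.

Let $J_1$ run over a countable base of $J$. The Baire theorem in $J^\circ$ yields a point whose $T$-class $y$ is dense in $J$.
\smallskip

\noindent{\bf A representation.} By \eqref{atomic}, the closed span of $\{\beta_t\}_{t\in y}$ is invariant under $\fE^T_0$. Let $\pi_y$ be the resulting representation. The projections onto the vectors $\beta_t$, $t\in y$, are strong limits of the operators \eqref{atomic} in this space. So any element of the commutant has each $\beta_t$ as an eigenvector. Its eigenvalues at $t$ and $t'$ agree whenever $c(t,t')\ne0$. Hence $\pi_y$ is irreducible.

Suppose that the image of $\pi_y$ contains a nonzero compact operator. Then it contains all compact operators \cite[4.1.10]{Dix}. In particular, for a given $t_1\in y\cap J$, there is $x\in\fE^T_0$ such that $\pi_y(x)$ projects onto $\beta_{t_1}$. The function $\langle x\beta_t,\beta_t\rangle$ is the diagonal of $V^*xV$, so it is continuous on $J^\circ$. Yet it equals $1$ at $t_1$ and $0$ on the rest of the dense set $y\cap J$. This is a contradiction.

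A separable C*-algebra is of type I exactly when the image of every irreducible representation contains the compact operators, and this property passes to C*-subalgebras \cite[4.3.5, 9.1]{Dix}. So neither $\fE^T_0$ nor $\fE^T_\Sigma$ is of type I. \qed

\subsubsection{Large times}
We prove Theorem \ref{T3}, together with the remaining assertion of Theorem \ref{T2} that $T_*\le L$ or $T_*=\infty$. For $T\ge L$ we have $X^T=X$. The classes do not depend on $T$, and Lemma \ref{Ldist} applies with any $\delta$.

Let $\cal C$ be the set of real continuous functions on $\bar X$ that are constant on classes. Let $S$ be a nonempty invariant set. Lemma \ref{Ldist} with $\delta>L$ and Lemma \ref{Lfront} show that $S$ meets every component. Hence $\dist(\cdot,S)\in\cal C$. Apply this to the generic points of $\{|\phi|<\eta\}$, where $\phi\in\cal C$, and let $\eta\to0$. We find that the distance to any nonempty zero set of a function from $\cal C$ belongs to $\cal C$.

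For $t\in\bar X$, let $[t]$ be the set of points that $\cal C$ does not separate from $t$. Since $\cal C$ is separable, $[t]$ is such a zero set. So $\dist(\cdot,[t])$ is constant on $[t']$, which means that
\begin{equation}\label{equi}
\dist(t',[t])=\dist([t'],[t])=\dist(t,[t']).
\end{equation}

Let $o$ be the left end of one component. Put $\rho=\dist(\cdot,[o])$ and $h=\max\rho$. By \eqref{equi}, $\rho(t)=\dist(o,[t])$. So the point of that component with coordinate $\rho(t)$ belongs to $[t]$. Consequently the sets $[t]$ are exactly the level sets of $\rho$, and $\rho(a)=a$ on the segment $[0,h]$ of that component. As $\rho$ is $1$-Lipschitz, \eqref{equi} gives
\begin{equation}\label{zig}
\dist(t,\{\rho=a\})=|\rho(t)-a|,\qquad t\in\bar X,\quad0\le a\le h.
\end{equation}

\noindent{\bf The case $h=0$.} Here $\cal C$ consists of constants, so every nonempty invariant set is dense. By the Baire theorem, some class $y$ is dense in $X$. Hence $T_*\le L$. As in 3.3.2, $\pi_y$ is irreducible and its image contains no nonzero compact operator.

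If $\pi_y(x)=0$, the continuous function $\|x\beta_t\|^2$ vanishes on $y$, and hence on $X^\circ$. By \eqref{atomic}, $x$ also vanishes on the orthogonal complement of all the $\beta_t$. So $x=0$ by Lemma \ref{Lband}. Thus $\pi_y$ is faithful, and the conclusion of (b) holds.
\smallskip

\noindent{\bf The case $h>0$.} Use \eqref{zig} with $a=0$ and $a=h$. It shows that every point of $\bar X$ lies in a segment of length $h$ on which $\rho$ runs linearly from $0$ to $h$. These segments have disjoint interiors, so they tile $\bar X$. Hence $L_\gamma\in h\mathbb Z$, the classes have bounded cardinality, and $T_*=\infty$. Let $t\to0$ in the relation $t+t'=\ell$ of Lemma \ref{Lfront}. We find that $\rho\in\{0,h\}$ at the point $\ell$ of the component $\gamma'$. So $\tau(\gamma,\gamma')\in h\mathbb Z$.

Take the interiors of these segments as cells, parametrized by $r=\rho$. A nonzero entry of $c$ persists along its line, so this line has the form $(t_i(r),t_{i'}(r))$. By Lemma \ref{Lconst}, the matrix $\mathsf C$ is constant. As in 3.3.1, we obtain \eqref{block} with one block.

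The graph on the set of cells with adjacency $\mathsf C_{ii'}\ne0$ is connected. Otherwise one of its components would give an invariant set whose distance function is not a function of $\rho$. Let $p_i$ be the projection onto the $i$-th column of $B^*$. These columns span ${\mathbb C}^M$, so connectedness implies that the $p_i$ generate ${\mathbb M}^M$. Taking $f$ supported in one cell, we see that $\fE^T_\Sigma$ contains $g(r)p_i$ for all $g\in C_0(0,h)$. Hence it contains $C_0((0,h);{\mathbb M}^M)$.

It remains to separate the ends. Write $E_\gamma(r)$ for the matrix-function of $E^T_\gamma$. Its nonzero eigenvalues lie in $\{\rho=0\}$ for $r=0$, and in $\{\rho=h\}$ for $r=h$. These finite sets are disjoint. So for a suitable continuous $f$ with $f(0)=0$, the element $f(E^T_\gamma)$ has the end values $E_\gamma(0)$ and $0$. The end values of elements of $\fE^T_\Sigma$ therefore fill ${\mathfrak A}_0\oplus{\mathfrak A}_1$, where ${\mathfrak A}_0$ and ${\mathfrak A}_1$ are generated by the $E_\gamma(0)$ and by the $E_\gamma(h)$ respectively. This proves (a). \qed

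\subsubsection{Dependence on the lengths}
We prove parts (a) and (b) of Theorem \ref{T4}.

(a) For commensurable lengths $\Lambda$ is discrete, so each orbit of $G$ meets $X$ in boundedly many points. Hence $T_*=\infty$.

Conversely, let $\Omega$ be a tree, $\Sigma=\Gamma$ and $T_*=\infty$. Take an edge $e$. Choose boundary vertices $\gamma_1,\gamma_2$ whose paths to $e$ first meet at one of its ends, and $\gamma_3,\gamma_4$ likewise for the other end. If an end is a boundary vertex, take that vertex twice. Then
$$2l_e=\tau(\gamma_1,\gamma_3)+\tau(\gamma_2,\gamma_4)-\tau(\gamma_1,\gamma_2)-\tau(\gamma_3,\gamma_4),$$
which lies in $h\mathbb Z$ by Theorem \ref{T3}(a).
\smallskip

(b) Fix $\gamma\in\Sigma$ and use the variables $z_e=e^{ikl_e}$. The polynomial $\det(I-A)$ has degree $2$ in each $z_e$. Its constant term and its coefficient of $\prod z_e^2$ are nonzero. Write $w=p/q$ with coprime ordinary polynomials, and put $n_e=\deg_{z_e}q$. As a factor of the determinant, $q$ has a nonzero constant term and a nonzero coefficient of $\prod z_e^{n_e}$. Hence
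$$2L_\gamma=\sum_en_el_e .$$

We claim that every $n_e$ is positive. Otherwise $w$ is a polynomial in $z_e$. It is imaginary on the torus, so it does not depend on $z_e$. Take a path $e_1,\dots,e_n$ ($n\ge0$) with the fewest edges from $\gamma$ to an end of $e$. If $e$ is not a loop, exactly one closed walk contributes to the monomial $z_{e_1}^2\cdots z_{e_n}^2z_e^2$ in \eqref{weyl}. Its amplitude is nonzero because all $m(v)\ge3$. If $e$ is a loop, exactly two walks contribute to $z_{e_1}^2\cdots z_{e_n}^2z_e$, with equal nonzero amplitudes. In either case $w$ depends on $z_e$, which proves the claim.

A geodesic from $\gamma$ to another vertex $\gamma'\in\Sigma$ omits at least one edge, since $\Omega$ is not a segment. By rational independence, $L_\gamma/\tau(\gamma,\gamma')$ is irrational. Theorem \ref{T3}(a) excludes $T_*=\infty$, so $T_*\le L\le|\Omega|$. \qed
\smallskip

The converse in (a) does not extend to all graphs. Join two parallel edges of equal length to $\gamma$ and $\gamma'$ by one edge at each end. All waves are symmetric in the parallel edges, and $\beta_t$ is the normalized indicator of the sphere of radius $t$. The classes are the pairs $\{t,\tau(\gamma,\gamma')-t\}$. So $T_*=\infty$ whatever the three lengths are.

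\subsection{Three-edge star}
Let the edges $e_1,e_2,e_3$ have lengths $l_i$ and boundary ends $\gamma_i$. Let $x$ be the distance from the center, and put $\langle x\rangle_j=\dist(x,2l_j{\mathbb Z})$. For $s\le l_i$, the set ${\cal U}^s_{\gamma_i}$ is the $L_2$-space over the $s$-neighborhood of $\gamma_i$. For $\{i,j,k\}=\{1,2,3\}$ and $s>0$,
\begin{equation}\label{ustar}
{\cal U}^{l_i+s}_{\gamma_i}=L_2(e_i)\oplus\{(R_jg,R_kg)\mid g\in L_2(0,s)\},
\end{equation}
where
$$(R_jg)(x)=\sum_{n\ge0}\big[g(2nl_j+x)-g(2(n+1)l_j-x)\big],\qquad0<x<l_j.$$
Indeed, the wave on $e_j\cup e_k$ is determined by its time-reversed trace $g$ at the center. This trace is arbitrary, since it equals $2/3$ of the control delayed by $l_i$ plus finitely many further delayed copies. The same formula holds in $\ell^2$. Note that $R_kg=g$ if $s\le l_k$.

\subsubsection{An exact critical time}
{\it Let $l_1<l_2$, $l_1/l_2\notin\mathbb Q$, $l_3\ge2l_2$ and $\Sigma=\{\gamma_1,\gamma_2\}$. Then $T_*=l_1+2l_2$, and at $T=T_*$ the algebra acts irreducibly on $\overline{{\cal U}^T_\Sigma}$.}
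\smallskip

Let $T=l_1+2l_2$. An operator in $\overline{{\cal U}^T_\Sigma}$ that commutes with both eikonals commutes with all $P^s_{\gamma_1}$, $P^s_{\gamma_2}$, $s\le T$, and with their joins. By \eqref{ustar}, it is the multiplication by some functions $\phi_1$ on $e_1$, $\phi_2$ on $e_2$, and $\phi_3$ on the part $x<2l_2$ of $e_3$. The invariance of the spaces \eqref{ustar} gives
$$\phi_3(x)=\phi_2(\langle x\rangle_2)\quad(x<2l_2),\qquad\phi_3(x)=\phi_1(\langle x\rangle_1)\quad(x<l_1+l_2).$$
So the even extension of $\phi_3$ to $|x|<l_1+l_2$ has the periods $2l_1$ and $2l_2$. As in the theorem of Fine and Wilf \cite{FW}, it is invariant under the rotation by $2l_1$ of a circle of length $2l_1+2l_2$. This rotation is ergodic, so all $\phi_i$ equal one constant.

Thus the algebra is irreducible. This rules out the form \eqref{block}, whose commutant contains all multiplications by bounded scalar functions of $r$. Hence $T_*\le l_1+2l_2$. Note that this counterexample to the block form uses only \eqref{ustar}.

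Now let $l_1+l_2<T<l_1+2l_2$. By \eqref{ustar}, each $\beta_t$ is supported on points with a common value of $\langle x\rangle_2$, or on points with $x<T-l_2$ and a common value of $\langle x\rangle_1$. Up to the sign of $x$, these conditions generate on ${\mathbb R}/2l_2{\mathbb Z}$ the orbits of the rotation by $2l_1$ restricted to an arc of length $2(T-l_1-l_2)<2l_2$. An irrational rotation enters the complementary arc within a bounded number of steps. So the vectors of one $T$-class are supported on boundedly many points of $\Omega$. They form two orthonormal systems, so their number is bounded. Hence $T_*=l_1+2l_2$.

\subsubsection{Sharpness}
Take rationally independent lengths with $l_3$ small, and let $\Sigma=\{\gamma_1,\gamma_2\}$ and $T=l_1+l_2$. By \eqref{ustar} with $j=3$, each $\beta_t$ with $t<T$ is supported on points with a common value of $\langle x\rangle_3$. So the $T$-classes have bounded cardinality, and $T_*\ge|\Omega|-l_3$. Letting $l_3\to0$ proves Theorem \ref{T4}(c). \qed

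\subsubsection{Clusters}
If an end representation of a standard algebra has several inequivalent irreducible constituents, they cannot be separated in the spectrum and form a {\it cluster} \cite{BK3}. It was suggested in \cite[3.3]{BW} that the number of clusters never exceeds the number of interior vertices. This fails even for commensurable lengths.

Take $(l_1,l_2,l_3)=(1,1,2)$, $\Sigma=\{\gamma_1,\gamma_3\}$ and $T\ge4$. For $0<r<1$, let $a_1,a_2,a_3$ be the unit vectors at the points $x=r$ of $e_1,e_2,e_3$, and let $a_4$ be the unit vector at the point $x=2-r$ of $e_3$. Write $\Pi(a)$ for the projection onto $a$. Orthogonalization in \eqref{ustar} gives
\begin{align*}
E_{\gamma_1}(r)&=(1-r)\,\Pi(a_1)+(1+r)\,\Pi(a_2+a_3)+(3-r)\,\Pi(2a_4-a_2+a_3),\\
E_{\gamma_3}(r)&=r\,\Pi(a_4)+(2-r)\,\Pi(a_3)+(2+r)\,\Pi(a_1+a_2).
\end{align*}
This is the block of Theorem \ref{T3}(a), with $h=1$ and $M=4$. At $r=0$ the vector $a_1+a_2+a_3$ is a common eigenvector, with eigenvalues $(1,2)$. At $r=1$ the vector $a_3+a_4$ is a common eigenvector, with eigenvalues $(2,1)$. At each end one of the two matrices also has the eigenvalue $3$, so there is a further, inequivalent constituent. The spectrum therefore has two clusters, while the graph has one interior vertex.

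\subsection{Open questions}
\begin{itemize}
\item What is the isomorphism class of $\fE^T_0$ in Theorem \ref{T3}(b)? The algebra is primitive, so its spectrum has no two disjoint nonempty open sets and bears no resemblance to a graph. It is natural to ask whether, for generic lengths, it is Morita equivalent to a crossed product of $C_0(\mathbb R)$ by a subgroup of $G$. If so, K-theory and the trace might replace the spectrum in inverse problems.
\item For a tree with incommensurable lengths and $\Sigma=\Gamma$, is $T_*$ bounded by an absolute multiple of the diameter?
\end{itemize}

\end{document}
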